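\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ainf}{A_{\rm inf}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cV}{{\mathscr V}}
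\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\tpi}{{\widetilde{\varpi}}}
\newcommand{\tx}{{\widetilde{x}}}
\newcommand{\ty}{{\widetilde{y}}}

\begin{document}

\title{Ramification and purity over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
We extend Grothendieck's purity theorem for complete intersections from inertia groups to higher ramification groups. Let $X$ be an excellent local complete intersection, regular in codimension two, of equal or mixed characteristic. If a Cartier divisor bounds the Abbes--Saito conductors of a covering at the codimension one points of $X$, then it bounds the conductor of the covering along every trait. Rational multiplicities $\geq 1$ are allowed, and there is a logarithmic variant. We also show that the purity theorem of Abbes and Saito for smooth varieties holds without their hypothesis on inertia groups. Hence the ramification of a sheaf along a simple normal crossing divisor is always bounded by its conductor, with no blow-up and no resolution of singularities.

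\section{Introduction}

\subsection{}
This article is concerned with the following question: to what extent is the wild ramification of a covering controlled by its ramification in codimension one? For the property of being unramified, the answer is the purity theorem (\cite{sga2} X 3.4). It has two parts, that of Zariski and Nagata for regular local rings of dimension $\geq 2$, and that of Grothendieck for complete intersections of dimension $\geq 3$. We prove an analogue for conductors over the schemes to which these two parts together apply.

\subsection{}\label{intro2}
Our starting point is a theorem of Abbes and Saito. Let $X$ be a smooth, separated and quasi-compact scheme over a perfect field of characteristic $p>0$, $D$ a simple normal crossing divisor, $V$ a Galois torsor over $U=X-D$ and $R$ an effective rational divisor supported on $D$. They define, for each $x\in X$, what it means for the ramification of $V/U$ to be bounded by $R+$ at $x$. They prove (\cite{rc} 7.19) that this holds at all points under two assumptions:
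\begin{itemize}
\item[(i)] all inertia groups of the normalization of $X$ in $V$ have a normal $p$-Sylow subgroup;
\item[(ii)] the ramification is bounded by $R+$ at the generic points of $D$.
\end{itemize}
Granting a strong form of resolution of singularities, they deduce that the conductor bounds the ramification everywhere after a suitable modification of $X$ (\cite{rc} 7.22, 8.11).

We show in \ref{snc} that (i) is superfluous, so that no modification is needed. The proof is short. Boundedness means that certain Taylor series have regular coefficients, and regularity can be tested in codimension one. Most of the article deals with the harder situation where $X$ is singular and has no base field.

\subsection{}\label{intro3}
In that situation we measure ramification along traits, that is, spectra of discrete valuation rings. For a finite \'etale algebra $L$ over a discrete valuation field $K$, let $c(L/K)$ be its conductor for the non-logarithmic filtration of \cite{as1}. It is $0$ if $L/K$ is unramified. Otherwise, when the residue field is perfect, it is $1$ plus the last classical upper ramification break.

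Let $X$ be a normal locally noetherian scheme and $V$ a finite \'etale covering of a dense open subscheme $U$. If $T\rightarrow X$ is a morphism from a trait whose generic point maps to $U$, we write $c_T(V)$ for the conductor of the pull-back of $V$. Taking for $T$ the localizations of $X$ at its codimension one points gives the multiplicities of a rational Weil divisor $C_X(V)$, the {\em conductor divisor}. Consider the condition
\begin{itemize}
\item[(CI)] every completed local ring of $X$ is a complete intersection and is regular in codimension $\leq 2$.
\end{itemize}
It implies that $X$ is normal. It holds if $X$ is regular, or if $X$ is an excellent local complete intersection whose singular locus has codimension $\geq 3$.

\begin{teo}\label{main}
Let $X$ be a locally noetherian scheme satisfying {\rm (CI)} and $V$ a finite \'etale covering of a dense open subscheme $U$. Let $E_1,\dots,E_l$ be effective Cartier divisors on $X$ and $r_1,\dots,r_l\geq 1$ rational numbers such that $C_X(V)\leq \sum_i r_iE_i$. Then for every morphism from a trait $T\rightarrow X$ mapping the generic point to $U-\bigcup_iE_i$, we have
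\[
c_T(V)\leq \sum_i r_i\ord_T(E_i).
\]
\end{teo}

\subsection{}
There is no condition on the monodromy of $V$, on the singularities of the $E_i$, on the characteristic or on the residue fields. In particular, every Cartier divisor which bounds $C_X(V)$ bounds the conductor along all traits. If $X$ is also locally factorial, the divisor $C_X(V)$ itself is such a bound, and it is evidently the smallest one \eqref{pullback}. For logarithmic conductors, we obtain the same inequality with arbitrary $r_i\geq 0$, provided that the $E_i$ have simple normal crossings in codimension $\leq 2$ \eqref{logcor}.

Neither half of (CI) can be dropped \eqref{sharp}. Two questions are not settled here. When $X$ is not locally factorial, we do not treat the effective ${\mathbb Q}$-Cartier divisors which cannot be written locally as in \ref{main}. Also, our results concern the largest slope, and not the sum of the slopes.

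\subsection{}
The closest earlier result is due to Hu (\cite{hu} 1.4, 1.5). Using singular supports and characteristic cycles, he proved that conductor divisors and their logarithmic variants decrease under pull-back by morphisms of smooth varieties over a perfect field. Hu and Teyssier studied these divisors in families \cite{ht}. For characters of degree one, the behaviour of the conductor under a blow-up of a regular scheme goes back to Kato (\cite{kato} 8.1). On a normal variety, Esnault and Kerz \cite{ek} showed that some Cartier divisor bounds the ramification along all curves. Theorem \ref{main} says that on a singular scheme satisfying (CI) such a divisor can be recognized in codimension one. To our knowledge, this is new already for hypersurfaces over a perfect field.

The removal of \ref{intro2}(i) can also be deduced from de Jong's theorem on the affineness of the \'etale locus (\cite{stacks} Tag 0ECD), which Zelich has extended to mixed characteristic \cite{zelich}. We have not seen this application recorded, and we give a direct proof.

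\subsection{}
Let us describe the proof of \ref{main}. Locally, $X$ is defined in a regular scheme by equations $g=0$, and the bound is the divisor of a function $\varpi$. We would like to expand a function $b$ on the covering as a series $b(x+\varpi w)$ in a variable $w$. The relation between conductors and the convergence of such series is familiar from the work of Kedlaya and Xiao (cf. \cite{xiao}). There are two obstacles.

First, the displacement $x\mapsto x+\varpi w$ leaves $X$ when $X$ is singular. It remains, however, in the deformation $g=\varpi u$ of $X$. The bound on the conductor allows us to deform the covering formally over this family, outside codimension two. The main step \eqref{alg} shows that enough functions on the covering lift to all orders. It is modelled on Grothendieck's local Lefschetz theory \cite{sga2}. The points of codimension two, where we do not know that the deformation extends flatly, need a separate argument \eqref{dimtwo}.

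Second, in mixed characteristic one must also be able to move $p$. For this we use Fontaine's ring $\Ainf$ of an absolute integral closure, together with Bhatt's theorem on Cohen--Macaulayness \cite{bhatt}. The idea that $\Ainf$ replaces a missing self-product comes from $p$-adic Hodge theory \cite{ff}. Perfectoid rings have been applied to other purity questions in \cite{cs}, and Bhatt's theorem in \cite{zelich}.

\subsection{}
Sections \ref{not} and \ref{cond} collect what we need from commutative algebra and from the ramification theory of local fields. The rings in which Taylor series take their values are constructed in \S\ref{thick}, and coverings are deformed in \S\ref{def}. Theorem \ref{main} and its corollaries are proved in \S\ref{pur}. Section \ref{tors}, which is independent of the others, returns to the setting of \ref{intro2}.

\section{Notation and preliminaries}\label{not}

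\subsection{}
For a finite family of variables $u$ and a module $M$, we put $M[u]=M\otimes_\mZ\mZ[u]$ and denote by $M[u]_n$ its homogeneous part of degree $n$. The maximal ideal of a local ring $A$ is denoted by $\fm_A$.

\subsection{}\label{big}
Let $A$ be a complete noetherian local domain and $A^+$ its integral closure in an algebraic closure of its fraction field. If the residue characteristic is $p>0$, we denote by $S(A)$ the $p$-adic completion of $A^+$. Then $\fm_AS(A)\neq S(A)$, and {\em every system of parameters of $A$ is a regular sequence on $S(A)$}. This is due to Hochster and Huneke \cite{hh} in characteristic $p$ and to Bhatt (\cite{bhatt} 1.1, 5.17) in mixed characteristic. In residue characteristic $0$ we shall only need the case $\dim A=2$. We then put $S(A)=A^+$, and the same property holds by normality. In all these cases, $S(A)$ is faithfully flat over $A$ if $A$ is regular.

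Assume that the residue field $\kappa$ of $A$ is algebraically closed of characteristic $p$. Let $S$ be either $S(A)$, or the valuation ring $\co_C$ of a complete algebraically closed field of rank one with residue field $\kappa$. Then $S$ is a perfectoid ring (\cite{bms} \S3, \cite{bim} \S3). Put $S^\flat=\varprojlim_{y\mapsto y^p}S/pS$ and $\Ainf(S)=W(S^\flat)$. Fontaine's map $\theta\colon \Ainf(S)\rightarrow S$ is surjective, and its kernel is generated by a non-zero-divisor. A compatible system of $p$-power roots of $y\in S$ defines an element $y^\flat\in S^\flat$ with $\theta([y^\flat])=y$. The ring $\Ainf(S)$ is local, and $S\rightarrow\kappa$ induces a local homomorphism $\Ainf(S)\rightarrow W(\kappa)$ which maps $\ker\theta$ into $pW(\kappa)$. Finally, for a perfect ring $F$, every homomorphism $W(F)\rightarrow S$ is the composite of $\theta$ with the map induced by a unique homomorphism $F\rightarrow S^\flat$ (\cite{ff} \S2.1).

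\begin{lem}\label{lift}
Let $\Sigma$ be a ring, $J$ a nilpotent ideal, $S=\Sigma/J$, $\varpi\in\Sigma$ and $f\in\Sigma[Z_1,\dots,Z_\nu]^\nu$. Assume that $\Sigma/\varpi J\rightarrow S$ has a ring-theoretic section $\rho$ whose image contains the classes of $\varpi$ and of the coefficients of $f$. Let $\zeta\in S[[v_1,\dots,v_\nu]]^\nu$ satisfy $f(\zeta(v))=\varpi v$. Then $\zeta(0)$ lifts to a zero of $f$ in $\Sigma^\nu$ at which the Jacobian determinant of $f$ divides $\varpi^\nu$.
\end{lem}

Choose $\zeta'\in\Sigma[[v]]^\nu$ lifting $\rho(\zeta)$. Applying $\rho$ to the equation of $\zeta$, we find
\[
f(\zeta'(v))=\varpi\cdot(v+\epsilon(v)),
\]
where $\epsilon\in\Sigma[[v]]^\nu$ has all its coefficients in $J$. Series with nilpotent constant terms can be substituted for $v$. Since $J$ is nilpotent, the iteration $\lambda\mapsto v-\epsilon(\lambda)$, started at $\lambda=v$, becomes stationary. It gives $\lambda\equiv v \bmod J$ with $\lambda+\epsilon(\lambda)=v$. Then $\zeta''=\zeta'(\lambda(v))$ lifts $\zeta$ and satisfies $f(\zeta''(v))=\varpi v$. By the chain rule, $\zeta''(0)$ has the required properties.

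\begin{lem}\label{finite}
Let $A$ be a normal complete noetherian local domain and $B$ a finite, normal and torsion-free $A$-algebra. Let $t,\delta\in A$ be non-zero elements contained in no common prime of height one, and put
\[
H=B[1/t\delta]/(B[1/t]+B[1/\delta]).
\]
Let $\cN$ be an $A[u]$-submodule of $H[u]$. Assume that for every prime $\fq\supset(t,\delta)$ of height two, $\cN_\fq$ is killed by a power of $\fq$. Then $\cN$ is finitely generated over $A[u]$.
\end{lem}

We may assume that $\fa=(t,\delta)$ is a proper ideal, as otherwise $H=0$. The sequence $t,\delta$ is regular on $B$. So $H$ is the local cohomology module ${\rm H}^2_\fa(B)$, and the other modules ${\rm H}^i_\fa(B)$ vanish. The annihilator of $(t^n,\delta^n)$ in $H$ is isomorphic to $B/(t^n,\delta^n)$. Hence it suffices to show that $\cN$ is killed by a power of $\fa$. It also follows that $H$ has the same associated primes as $B/\fa B$, so finitely many.

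Let $Z$ be the union of the closed sets defined by those associated primes of $H$ which have height $\geq 3$. By assumption, there is $n$ such that $\fa^n\cN$ vanishes at all primes of height $\leq 2$. Then $\fa^n\cN\subset\Gamma_Z(H)[u]$, and $\Gamma_Z(H)={\rm H}^2_Z(B)$. For a prime $\fp\notin Z$, we have ${\rm depth}\,B_\fp\geq\min(2,{\rm ht}\,\fp)$, and hence
\[
{\rm depth}\,B_\fp+{\rm codim}(Z\cap V(\fp),V(\fp))\geq 3.
\]
By Grothendieck's finiteness theorem (\cite{sga2} VIII 2.3), these inequalities imply that ${\rm H}^2_Z(B)$ is a finite $A$-module. It is therefore killed by a power of $\fa$, and so is $\cN$.

\section{Conductors of extensions of local fields}\label{cond}

\subsection{}\label{cond1}
Let $K$ be a complete discrete valuation field, $C$ the completion of an algebraic closure of $K$, and $\ord$ the valuation of $C$ normalized by $\ord(K^\times)=\mZ$. Let $L$ be a finite \'etale $K$-algebra and $\co_L$ the integral closure of $\co_K$ in $L$. Choose a presentation $\co_L=\co_K[Z_1,\dots,Z_\nu]/I$. For a rational number $a>0$, let $Y^a$ be the affinoid subdomain of the unit polydisc over $C$ defined by $\ord f(Z)\geq a$ for all $f\in I$. It contains the finite set $\Hom_K(L,C)$. The $a$-th ramification group of $K$ acts trivially on this set if and only if its points lie in distinct connected components of $Y^a$ (\cite{as1} \S3).

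The {\em conductor} $c(L/K)$ is the infimum of the numbers $a$ with this property. The logarithmic filtration of \cite{as1} defines in the same way the {\em logarithmic conductor} $c_{\log}(L/K)$. If $K$ is not complete, both are defined after completion.

\subsection{}\label{cond2}
We shall use the following properties.

(a) The conductor is $0$ if $L/K$ is unramified, $1$ if it is ramified and tame, and $>1$ otherwise (\cite{as1} 3.7). The conductor of a tensor product of non-zero algebras is the maximum of their conductors.

(b) For an extension of discrete valuation fields $K'/K$ of ramification index $e$, we have $c(L\otimes_KK'/K')\leq e\cdot c(L/K)$. Indeed, the affinoid of index $ea$ of $L\otimes_KK'$ maps to the base change of $Y^a$, and this map is bijective on the marked points.

(c) There is such an extension $K'$, complete and with algebraically closed residue field, for which $e=1$ and equality holds in (b). For wild conductors this is (\cite{saito} 2.2, 2.3, 2.5), followed by an unramified extension and a completion. For tame conductors it follows from $e=1$.

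(d) We have $c_{\log}\leq c\leq c_{\log}+1$. A finite tame extension of $K$ of ramification index $e$ multiplies $c_{\log}$ by $e$ (\cite{as1} 3.15).

(e) If $L\subset C$ is a non-trivial totally ramified extension of $K$ with uniformizer $y$, and $y'$ runs through the other conjugates of $y$, then (\cite{as1} 6.6)
\[
c(L/K)=\sum_{y'}\ord(y-y')+\max_{y'}\ord(y-y').
\]

\begin{lem}\label{split}
Assume that $\co_L=\co_K[Z_1,\dots,Z_\nu]/(f_1,\dots,f_\nu)$, and let $z\in\co_L^\nu$ be the class of $Z$. Let $\varpi\in\co_L$ be a non-zero-divisor such that $\ord\sigma(\varpi)\geq c(L/K)$ for all $\sigma\in\Hom_K(L,C)$. Then the unique $\zeta\in L[[v_1,\dots,v_\nu]]^\nu$ such that $\zeta(0)=z$ and $f(\zeta(v))=\varpi v$ has its coefficients in $\co_L$.
\end{lem}

The series $\zeta$ exists and is unique because $L$ is \'etale over $K$. Fix $\sigma$, a rational number $a>\ord\sigma(\varpi)$ and $\pi\in C$ of valuation $a$. The algebra $\co_C\langle Z,v\rangle/(f-\pi v)$ is finite over $\co_C\langle v\rangle$, since it is so modulo $\pi$. Hence $f$ defines a finite morphism from $Y^a$ to the polydisc $\{\ord\geq a\}$. It is flat, because both spaces are smooth of dimension $\nu$.

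The component of $Y^a$ containing $\sigma(z)$ meets the fibre over $0$ in a single reduced point. It is therefore mapped isomorphically onto the polydisc. The inverse map is bounded by $1$, and its Taylor series is $\sigma(\zeta)(v/\sigma(\varpi))$. So the coefficients of degree $n$ of $\sigma(\zeta)$ have valuation at least $-n(a-\ord\sigma(\varpi))$. We conclude by letting $a$ tend to $\ord\sigma(\varpi)$.

\section{Thickenings}\label{thick}

\subsection{}\label{th1}
In this section and the next, we fix a complete regular local ring $P$, elements $t_1,\dots,t_l\in P$, an integer $m\geq1$ invertible in $P$ and integers $a_1,\dots,a_l\geq m$. We put
\[
P'=P[s_1,\dots,s_l]/(s_i^m-t_i),\qquad t=\prod_it_i,\qquad \varpi=\prod_is_i^{a_i}.
\]
In $P'$, each $t_i$ divides $\varpi$, and $\varpi$ divides a power of $t$.

\begin{defi}\label{th2}
Let $S$ be a $P'$-algebra. A {\em thickening} of $S$ is a $P'$-algebra $\Sigma$, together with an ideal $J$ and an identification $\Sigma/J=S$ of $P'$-algebras, such that:
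\begin{itemize}
\item[(i)] $J$ is generated by a finite regular sequence, and $\Sigma$ is $J$-adically complete and separated;
\item[(ii)] the map $\Sigma/\varpi J\rightarrow S$ has a section $\rho$ which is a homomorphism of $P$-algebras and satisfies $\rho(\varpi)=\varpi$.
\end{itemize}
We write $\Sigma_n=\Sigma/J^n$.
\end{defi}

\subsection{}\label{th3}
Assume that the residue field $\kappa$ of $P$ is algebraically closed of characteristic $p$, and put $W=W(\kappa)$. Let $x_1,\dots,x_N$ be a regular system of parameters of $P$ and $I$ a subset of $\{1,\dots,N\}$. We have $P=W[[x]]/(h)$ with $h\equiv p\bmod (x)$. Let $S$ be one of the perfectoid rings of \ref{big}, with a structure of $P'$-algebra such that $P\rightarrow S$ is local and induces the identity on $\kappa$. Choose compatible $p$-power roots in $S$ of the $x_i$ and the $s_i$, the roots of $0$ being $0$. We construct a thickening of $S$ {\em in the directions $(x_i)_{i\in I}$}.

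The chosen roots define a map to $S$ from the $p$-adic completion of $W[[x]][x^{1/p^\infty}]$, which is the ring of Witt vectors of the perfection of $\kappa[[x]]$. By \ref{big}, we obtain a $W$-algebra homomorphism $\iota\colon W[[x]]\rightarrow\Ainf(S)$ which lifts $W[[x]]\rightarrow S$ and sends $x_i$ to $[x_i^\flat]$. The element $\xi=\iota(h)$ lies in $\ker\theta$ and maps to $p$ in $W$. Its quotient by a generator of $\ker\theta$ thus maps to a unit of $W$. Hence $\xi$ generates $\ker\theta$.

Put $\tpi=\prod_i[s_i^\flat]^{a_i}$, take variables $w=(w_i)_{i\in I}$, and consider the ring homomorphism
\begin{equation}\label{th3a}
\alpha\colon W[[x]]\rightarrow\Ainf(S)[[w]],\qquad \alpha(\phi)=\sum_{n\in{\mathbb N}^I}\iota(\partial^{[n]}\phi)\,\tpi^{|n|}w^n,
\end{equation}
where the $\partial^{[n]}$ are the divided partial derivatives. We define
\begin{equation}
\Sigma=\Ainf(S)[[w]]/(\alpha(h)),\qquad J=(w).
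\end{equation}
This is a $P$-algebra through $\alpha$. The constant term $\xi$ of $\alpha(h)$ is a non-zero-divisor. It follows that $w$ is a regular sequence in $\Sigma$, that $\Sigma$ is $J$-adically complete and separated, and that $\Sigma/J=S$. Since $\alpha\equiv\iota$ modulo $\tpi\cdot(w)$, we have $\xi\in\tpi J$ in $\Sigma$ and
\begin{equation}\label{th3b}
\Sigma/\tpi J=S[[w]]/\varpi\cdot(w).
\end{equation}
The inclusion of constants in \eqref{th3b} is a homomorphism of $P$-algebras $\rho$, and $\rho(\varpi)=\tpi$.

In particular $t_i\equiv[s_i^\flat]^m\bmod\tpi J$. As $[s_i^\flat]^m$ divides $\tpi$ and $m$ is invertible, we can write $t_i=([s_i^\flat]\epsilon_i)^m$ with $\epsilon_i\in1+J$. We make $\Sigma$ a $P'$-algebra by $s_i\mapsto[s_i^\flat]\epsilon_i$. Then $\varpi\in\tpi(1+J)$, so $\Sigma$ is a thickening of $S$. The $P$-algebra $\Sigma$ is functorial in $S$ equipped with its chosen roots.

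If $\kappa$ has characteristic $0$, we write $P=\kappa[[x]]$. For any $P'$-algebra $S$, we then take $\Sigma=S[[w]]$ and define its structure by the same formulas, with $\iota$ the structural map and $s_i$ in place of $[s_i^\flat]$.

\subsection{}\label{th4}
Assume again that $\kappa$ is algebraically closed of characteristic $p$. Put $\co_K=P/(x_2,\dots,x_N)$, let $K$ be its fraction field, and let $C$ be as in \ref{cond1}. Give $\co_C$ a structure of $P'$-algebra extending that of $P$-algebra, and assume that $1\leq\ord\varpi<\infty$. Let $\Sigma$ be the thickening of $\co_C$ in the direction $x_1$, with variable $w$.

Since $\alpha(x_i)=0$ for $i\geq2$, the ring $\Sigma$ is an $\co_K$-algebra. The element $\tx=[x_1^\flat]$ divides $\tpi$, so the image $\tx+\tpi w$ of $x_1$ is a unit multiple of $\tx$. The $K$-algebra $\Sigma_n[1/x_1]$ is a nilpotent extension of $C$. For a finite separable extension $L\subset C$ of $K$, the inclusion therefore lifts uniquely to a $K$-homomorphism
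\[
\tau\colon L\rightarrow\varprojlim_n\Sigma_n[1/x_1].
\]
The target contains $\Sigma$ as a subring.

\begin{prop}\label{trait}
Under the assumptions of \eqref{th4}, if $\tau$ maps some $\co_K$-lattice of $L$ into $\Sigma$, then $c(L/K)\leq\ord\varpi$.
\end{prop}

We may assume that $e=[L:K]>1$. Let $y$ be a uniformizer of $L$. For $G\in\co_C[[w]]$, let $\val(G)$ be the infimum of the valuations of the coefficients of $G$. It is additive on products, being a limit of Gauss valuations.

We first prove that $\tau(y)\in\Sigma$. By assumption, $G=\tx^\lambda\tau(y)$ lies in $\Sigma$ for some positive $\lambda\in\mZ[1/p]$. Let $q\geq e$ be a power of $p$ and $\mu=\min(\lambda,1)$. The integral equation of $y$ shows that $G^q\in\tx^\mu\Sigma$. By \eqref{th3b}, we have $\Sigma/\tx^\mu\Sigma=\co_C[[w]]/(x_1^\mu)$. The additivity of $\val$ then gives $G\in\tx^{\mu/q}\Sigma$. So $\lambda$ can be replaced by $\lambda-\mu/q$, and by iteration it can be made arbitrarily small. Now $\bigcap_{\lambda>0}\tx^{-\lambda}\Sigma_n=\Sigma_n$. This is clear for $\Sigma_1=\co_C$, and follows in general by induction on $n$. Hence $\tau(y)\in\Sigma$, and we can write
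\[
\tau(y)=\ty+wz,\qquad \ty=[y^\flat],\quad z\in\Sigma.
\]

Let $F\in\co_K[Y]$ be the minimal polynomial of $y$. We claim that $F(\ty)\in\tpi w\Sigma^\times$. Lift $F$ to $\widetilde F=Y^e+x_1\Phi\in W[[x_1]][Y]$, where $\Phi$ has invertible constant term. By \eqref{th3a},
\[
F(\ty)\equiv\widetilde F(\tx,\ty)+\tpi w\,\frac{\partial\widetilde F}{\partial x_1}(\tx,\ty)\mod\tpi w^2\Sigma,
\]
where the values at $(\tx,\ty)$ are taken in $\Ainf(\co_C)$ by means of $\iota$. The elements $\tx$ and $\ty$ map to $0$ in $W$. Hence the value of the derivative is a unit, and $\widetilde F(\tx,\ty)$ maps to $0$ in $W$. The latter element lies in $\ker\theta$, so it equals $\xi\beta$, where $\beta$ maps to $0$ in $W$ and is not a unit. Since $\xi\in\tpi w\Sigma$, the claim follows.

We expand the equation $F(\ty+wz)=0$ around $\ty$, divide by $w$ and then reduce modulo $\tpi w$. Using \eqref{th3b}, and lifting the class of $z$ to $z_1\in\co_C[[w]]$, we obtain
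\[
z_1\prod_{y'}(wz_1+y-y')\in\varpi\cdot\co_C[[w]]^\times,
\]
where $y'$ runs through the other conjugates of $y$. Each factor $G$ on the left satisfies $\val(G)\leq\ord G(0)$, and their product satisfies equality. So equality holds for each factor. It follows that $\ord z_1(0)\geq\ord(y-y')$ for all $y'$. By \ref{cond2}(e),
\[
\ord\varpi=\ord z_1(0)+\sum_{y'}\ord(y-y')\geq c(L/K).
\]

\section{Deformation of coverings}\label{def}

\subsection{}\label{d1}
We keep the notation of \ref{th1} and fix the following data.
\begin{itemize}
\item[(a)] A regular sequence $g=(g_1,\dots,g_d)$ in $\fm_P$ such that $A=P/(g)$ is regular in codimension $\leq2$, and hence a normal domain. We assume that $t\neq0$ in $A$, and that $P$ contains a field if $A$ does. We put $A'=P'/(g)$.
\item[(b)] An $A'$-algebra $B$ which is normal, finite and torsion-free over $A$, and such that $B[1/t]$ is \'etale over $A[1/t]$.
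\item[(c)] An element $\delta\in P$, non-zero in $A$ and contained in no height one prime of $A$ containing $t$, and a presentation
\[
B[1/\delta]=A[1/\delta][Z_1,\dots,Z_\nu]/(f),\qquad f\in P[Z]^\nu.
\]
\end{itemize}
Let $z\in B[1/\delta]^\nu$ be the class of $Z$. We assume that
\begin{equation}\label{d1a}
\text{there is $\zeta\in B[1/\delta][[v_1,\dots,v_\nu]]^\nu$ with $\zeta(0)=z$ and $f(\zeta(v))=\varpi v$.}
\end{equation}

\subsection{}\label{d2}
Take variables $u=(u_1,\dots,u_d)$, write $\fu$ for the ideal they generate, and put
\[
\cA=P'[[u]]/(g_1-\varpi u_1,\dots,g_d-\varpi u_d),\qquad\cA_n=\cA/\fu^n\quad(n\geq1).
\]
The initial forms $g_j$ of the equations are a regular sequence in $P'[u]$. Hence $\gr_\fu\cA=A'[u]$, and $u$ is a regular sequence in $\cA$.

Since $A'[1/t]$ is \'etale over $A[1/t]$, the algebra $B[1/t]$ is finite \'etale over $A'[1/t]$. It lifts uniquely to a finite \'etale $\cA_n[1/t]$-algebra $\cV_n$, and $\gr_\fu\cV_n=B[1/t][u]/\fu^n$. In particular $\cV_n\subset\cV_n[1/\delta]$. The Jacobian determinant of $f$ at $z$ is invertible in $B[1/t\delta]$, so $z$ lifts uniquely to a zero $z_n$ of $f$ in $\cV_n[1/\delta]^\nu$. We denote by $\cB_n$ the $\cA_n[1/\delta]$-subalgebra of $\cV_n[1/\delta]$ generated by the coordinates of $z_n$.

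\begin{lem}\label{d3}
The map $\gr_\fu\cB_n\rightarrow\gr_\fu\cV_n[1/\delta]$ is injective, with image $B[1/\delta][u]/\fu^n$.
\end{lem}

Sending $Z$ to $z_n$ defines an $A$-homomorphism $B[1/\delta]\rightarrow\cB_n/\fu\cB_n$. To prove that it is surjective, we must show that its image contains the $s_i$. Choose $\phi_i\in P[1/\delta][Z]$ with $\phi_i(z)=s_i$ in $B[1/\delta]$. Then $\phi_i^m-t_i$ lies in the ideal $(f,g)$. In $\cB_n$ we have $g=\varpi u$, and $t_i$ divides $\varpi$. Hence $\phi_i(z_n)^m=(s_i\epsilon_i)^m$ for some $\epsilon_i\in1+\fu\cB_n$. The units $\phi_i(z_n)$ and $s_i\epsilon_i$ of $\cV_n[1/\delta]$ are congruent modulo $\fu$ and have the same $m$-th power, so they are equal. This proves surjectivity.

We obtain a surjection $B[1/\delta][u]/\fu^n\rightarrow\gr_\fu\cB_n$. Its composite with the map of the lemma is the natural injection into $B[1/t\delta][u]/\fu^n$. The lemma follows.

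\subsection{}\label{d4}
By \ref{d3}, we have $\cB_n[1/t]=\cV_n[1/\delta]$. So $\cV_n$ and $\cB_n$ glue to a coherent sheaf of algebras $\cF_n$ on the open subset $\Omega=D(t)\cup D(\delta)$ of $\Spec(P)$. Writing $B$ also for the associated sheaf, we have $\cF_1=B$ and exact sequences
\begin{equation}\label{d4a}
0\rightarrow B[u]_n\rightarrow\cF_{n+1}\rightarrow\cF_n\rightarrow0.
\end{equation}
We put
\[
M_n=\Gamma(\Omega,\cF_n)=\cV_n\cap\cB_n,\qquad M=\varprojlim_nM_n.
\]
We have $M_1=B$ by normality, and ${\rm H}^1(\Omega,B)$ is the module $H$ of \ref{finite}. Let $\partial_n\colon M_n\rightarrow H[u]_n$ be the boundary map of \eqref{d4a}, and put
\[
\cN=\bigoplus_{n\geq1}\partial_n(M_n)\subset H[u].
\]
Multiplication by $u_j$ maps \eqref{d4a} to the same sequence for $n+1$. It thus defines $u_j\colon M_n\rightarrow M_{n+1}$ with $\partial_{n+1}\circ u_j=u_j\circ\partial_n$. Hence $\cN$ is an $A[u]$-submodule of $H[u]$.

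\subsection{}\label{d5}
Let $S$ be a $B$-algebra in which $t$ and $\delta$ are non-zero-divisors and such that $S=S[1/t]\cap S[1/\delta]$. Let $(\Sigma,J)$ be a thickening of $S$. Each $\Sigma_n$ is a successive extension of finite free $S$-modules, so it has the same two properties. As $g=0$ in $S$, condition \ref{th2}(ii) gives $g_j\in\varpi J$. Since $\varpi$ is a non-zero-divisor in $\Sigma$, we can make $\Sigma$ an $\cA$-algebra by $u_j\mapsto g_j/\varpi\in J$. By \'etaleness, $B[1/t]\rightarrow S[1/t]$ lifts uniquely to an $\cA$-homomorphism
\[
\tau_n\colon\cV_n\rightarrow\Sigma_n[1/t].
\]

\begin{prop}\label{taylor}
Under the assumptions of \eqref{d5}, the point $\tau_n(z_n)$ lies in $\Sigma_n[1/\delta]^\nu$, and the Jacobian determinant of $f$ at this point divides $\varpi^\nu$ in $\Sigma_n[1/\delta]$. Moreover, $\tau_n(M_n)\subset\Sigma_n$.
\end{prop}

By \eqref{d1a} and \ref{th2}(ii), Lemma \ref{lift} applies to $\Sigma_n[1/\delta]$. It gives a zero of $f$ in $\Sigma_n[1/\delta]^\nu$ which lifts the image of $z$ and has the required Jacobian. In $\Sigma_n[1/t\delta]^\nu$ such a lifting is unique, so this zero is $\tau_n(z_n)$. Hence $\tau_n(\cB_n)\subset\Sigma_n[1/\delta]$, and $\tau_n(M_n)\subset\Sigma_n[1/t]\cap\Sigma_n[1/\delta]=\Sigma_n$.

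\begin{lem}\label{d6}
If $\dim A=2$, the image of $M\rightarrow B$ contains $\beta B$ for some non-zero $\beta\in A$.
\end{lem}

The ring $B$ is a finite product of domains. It suffices to show that the image contains a non-zero ideal of each factor $B_0$.

Since $A$ is regular, $g$ is part of a regular system of parameters of $P$. Choose a flat local homomorphism from $P$ to a complete noetherian local ring $P_1$, with algebraically closed residue field, such that $\fm_PP_1=\fm_{P_1}$ (\cite{ega} $0_{\rm III}$ 10.3.1). The ring $S=S(P_1/(g))$ is faithfully flat over $A$ \eqref{big}. We make it a $B$-algebra by an $A$-embedding of $B_0$ in $(P_1/(g))^+$. It satisfies the assumptions of \ref{d5}. Let $\Sigma$ be its thickening in the directions $g_1,\dots,g_d$, constructed over $P_1$ \eqref{th3}. The image of $g_j$ in $\Sigma$ is $\tpi w_j$, so the image of $u_j$ is a unit multiple of $w_j$. Hence $u$ is a regular sequence in $\Sigma$, and $J=\fu\Sigma$.

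We construct linear forms on $\Sigma$. The $A$-algebra $A'$ is finite free, and $\Hom_A(A',A)$ is isomorphic to $A'$ as an $A'$-module. As $u$ is regular in both $\cA$ and $\Sigma$, we get
\[
\Ext^i_\cA(\Sigma,A')=\Ext^i_{A'}(S,A')\simeq\Ext^i_A(S,A).
\]
Let $E$ be the injective hull of the residue field of $A$. Since $A$ is complete, the last module is the Matlis dual of ${\rm Tor}_i^A(S,E)$. It vanishes for $i=1$ by flatness. Hence every $A'$-linear map $\lambda_1\colon S\rightarrow A'$ lifts to a compatible system of $\cA$-linear maps $\lambda_n\colon\Sigma_n\rightarrow\cA_n$. Moreover, $E\rightarrow S\otimes_AE$ is injective by faithful flatness. So $A\rightarrow S$ has an $A$-linear retraction, and there is a $\lambda_1$ with $\lambda_1(1)\neq0$.

The map $\tau_n$ defines an augmentation of the \'etale $\Sigma_n[1/t]$-algebra $\cV_n\otimes_{\cA_n}\Sigma_n$. Let $e_n$ be the idempotent such that $1-e_n$ generates its kernel. After inverting $\delta$, this kernel is generated by the coordinates of $z_n\otimes1-1\otimes z'$, where $z'=\tau_n(z_n)$. By \ref{taylor}, we can write
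\[
f(Z)=\Phi(Z)\cdot(Z-z'),
\]
where $\Phi$ is a square matrix over $\Sigma_n[1/\delta][Z]$ and $\Phi(z')$ is the Jacobian matrix at $z'$. We now use Tate's familiar determinant argument. Since $f(z_n)=0$, the element $\det\Phi(z_n\otimes1)$ kills the kernel of the augmentation. It is therefore equal to $\det\Phi(z')\cdot e_n$. By \ref{taylor} again, $\varpi^\nu e_n$ lies in the image of $\cB_n\otimes_{\cA_n}\Sigma_n$. Hence
\[
b_n=(1\otimes\lambda_n)(\varpi^\nu e_n)\in\cV_n\cap\cB_n=M_n,
\]
and the $b_n$ define an element of $M$.

We have $(b\otimes1)e_1=(1\otimes b)e_1$ for all $b\in B$. So the elements $b_1$ obtained as $\lambda_1$ varies form an ideal of $B$ contained in $B_0$. The trace of $b_1$ over $A'[1/t]$ is $\varpi^\nu\lambda_1(1)$, so this ideal is not zero.

\begin{prop}\label{dimtwo}
If $\dim A=2$ and $t,\delta\in\fm_P$, then $\cN$ is killed by a power of $\fm_A$.
\end{prop}

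Choose a complete regular local ring $Q_0$ of dimension two and a local homomorphism $Q_0\rightarrow P$ such that $Q_0\rightarrow A$ is finite, injective and generically \'etale. If $A$ contains a field, so does $P$, and we can arrange that $Q_0\simeq A$. Otherwise we take a power series ring in one variable $x$ over a Cohen ring, where $p,x$ is a system of parameters of $A$. Put $Q=Q_0[[u]]$.

The set $\Omega\cap\Spec(A)$ is the punctured spectrum of $A$. We may therefore regard $\cF_n$ as a coherent sheaf on the punctured spectrum of $Q/\fu^n$. For a non-zero $e\in\fm_{Q_0}$, put
\[
Q(e)=Q_0[1/e][[u]],\qquad\cF(e)=\varprojlim_n\Gamma(D(e),\cF_n).
\]
The ring $B$ is normal of dimension two. So it is free over $Q_0$, and $B[1/e]$ is regular. By \eqref{d4a}, $\cF(e)$ is finite free over $Q(e)$, and it is a regular ring.

By \ref{d6}, there is $b\in M$ whose image in $B$ generates the \'etale algebra $B\otimes_{Q_0}{\rm Frac}(Q_0)$ over ${\rm Frac}(Q_0)$. The characteristic polynomial $\chi$ of $b$ on $\cF(e)$ does not depend on $e$. Its coefficients thus lie in $\bigcap_eQ(e)=Q$, and its discriminant is non-zero modulo $\fu$. The map $Y\mapsto b$ identifies $\cF(e)$ with the normalization of $Q(e)[Y]/(\chi)$.

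Let $G$ be the normalization of $Q[Y]/(\chi)$, which is a finite $Q$-module. The homomorphism $Q\rightarrow Q(e)$ is regular, since $Q(e)$ is an adic completion of the excellent ring $Q[1/e]$ (\cite{ega} IV 7.8.3). Normalization commutes with regular base change, so
\[
G\otimes_QQ(e)=\cF(e),
\]
compatibly as $e$ varies. Hence $\cF_n$ is the sheaf defined by $G/\fu^nG$, and $G$ is locally free at the non-closed points of $V(\fu)\subset\Spec(Q)$.

Let $\fb\subset Q$ be the ideal of the elements whose action on $G$ factors through a finite free $Q$-module. Then $V(\fb)$ is the non-free locus of $G$, so $\fb+\fu$ contains a power of $\fm_{Q_0}$. Every section of the structure sheaf on the punctured spectrum of $Q/\fu^n$ comes from $Q/\fu^n$. It follows that $\fb$ kills the cokernel of $G\rightarrow M_n$ for all $n$. This map factors through $M_{n+1}$, so $\fb$ kills $\partial_n(M_n)\simeq{\rm coker}(M_{n+1}\rightarrow M_n)$. The same $Q$-module is killed by $\fu$, because $\fu$ kills the first term of \eqref{d4a}. Thus a power of $\fm_{Q_0}$ independent of $n$ kills $\partial_n(M_n)$. Since $\fm_{Q_0}A$ is $\fm_A$-primary, the proposition follows.

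\begin{prop}\label{alg}
Under the assumptions of \eqref{d1}, in any dimension, the image of $M\rightarrow B$ contains $t^aB$ for some $a\geq0$.
\end{prop}

Let $\fq\supset(t,\delta)$ be a prime of $A$ of height two. Replace $P$ by its completed localization at the inverse image of $\fq$. The assumptions of \ref{d1} are preserved, the normality of $B$ by excellence. The formation of $\cA_n$, $\cV_n$, $\cB_n$, $M_n$ and $\partial_n$ commutes with this flat base change. By \ref{dimtwo} and faithful flatness, $\cN_\fq$ is killed by a power of $\fq$. Hence, for the original $P$, the $A[u]$-module $\cN$ is finitely generated \eqref{finite}.

Put $M_j=0$ for $j\leq0$. For $r\geq1$, let
\[
\cN^{(r)}=\bigoplus_{n\geq1}\partial_n\bigl(\ker(M_n\rightarrow M_{n-r})\bigr).
\]
These are $A[u]$-submodules of $\cN$, because $u_j$ maps $\ker(M_n\rightarrow M_{n-r})$ into $\ker(M_{n+1}\rightarrow M_{n+1-r})$. They increase with $r$ and their union is $\cN$. So $\cN^{(r)}=\cN$ for some $r$. This means that for every $b_n\in M_n$ there is $b_{n+1}\in M_{n+1}$ with the same image in $M_{n-r}$.

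Starting from any $b_{r+1}\in M_{r+1}$, we obtain a sequence $(b_n)$ whose images in each $M_j$ are eventually constant. Its limit in $M$ has the same image in $M_1=B$ as $b_{r+1}$. Hence $M$ and $M_{r+1}$ have the same image in $B$. We conclude because $M_{r+1}[1/t]=\cV_{r+1}$ surjects onto $B[1/t]$ and $B$ is a finite $P$-module.

\section{Purity for conductors}\label{pur}

\subsection{}\label{p1}
We prove Theorem \ref{main}, first reducing it to the setting of \ref{d1}. Write $T=\Spec(\co_K)$. By \ref{cond2}(c), we may assume that $\co_K$ is complete with algebraically closed residue field $\kappa$. Let $A$ be the completed local ring of $X$ at the image of the closed point of $T$. By flatness, its primes of height one lie over points of codimension $\leq1$ of $X$. By \ref{cond2}(b), we may therefore replace $X$ by $\Spec(A)$. Write $A=P/(g)$ as in \ref{d1}(a), and let $t_i\in P$ lift an equation of $E_i$.

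The covering $V$ is unramified at the codimension one points of $\Spec(A[1/t])$. By (\cite{sga2} X 3.4), it extends to a finite \'etale covering of this scheme, which we may take as $U$. If $t$ is a unit, then $c_T(V)=0$. Otherwise $\sum_ir_i\ord_T(E_i)\geq1$, which settles the case where $\kappa$ has characteristic $0$. So we assume that $t$ is not a unit and that $\kappa$ has characteristic $p$.

It suffices to prove the inequality after arbitrarily small increases of the $r_i$. We may thus assume that $r_i=a_i/m$ with $m$ prime to $p$, and use the notation of \ref{th1}. The covering $\Spec(A'[1/t])$ of $U$ is tame in codimension one, and $\sum_ir_iE_i$ has multiplicity $\geq1$ along each component of its support. By \ref{cond2}(a), replacing $V$ by its product with this covering preserves the assumption and does not decrease $c_T(V)$. The normalization $B$ of $A$ in $V$ is then as in \ref{d1}(b).

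Let $A_0$ be the semi-localization of $A$ at the height one primes containing $t$. The algebra $B\otimes_AA_0$ is finite flat over $A_0$, and both rings are regular. So if we write it as a quotient of a polynomial ring by an ideal $I$, the module $I/I^2$ is free, of rank equal to the number of variables. Lifts of a basis generate $I$ after inverting an element of $1+I$. Adding one variable and one equation to invert that element, we get a presentation with as many equations as variables. By spreading out and clearing denominators, we obtain $\delta$ and $f$ as in \ref{d1}(c).

The solution $\zeta$ of $f(\zeta(v))=\varpi v$, $\zeta(0)=z$ has coefficients in $B[1/t\delta]$, by \'etaleness. By the assumption on $C_X(V)$ and \ref{split}, these coefficients are integral at all height one primes of $A$ containing $t$. They lie in $B[1/\delta]$ by normality. Hence \eqref{d1a} holds.

\subsection{}\label{p2}
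By the existence of Cohen factorizations (\cite{afh} 1.1), the map $P\rightarrow\co_K$ factors as $P\rightarrow P_1\rightarrow\co_K$. Here $P_1$ is a complete noetherian local ring, flat over $P$ with regular closed fibre, and the second map is surjective. The ring $P_1$ is regular with residue field $\kappa$. Choose a regular system of parameters $x_1,\dots,x_N$ of $P_1$ such that $\co_K=P_1/(x_2,\dots,x_N)$.

Let $A_1$ be the quotient of $P_1/(g)$ by a minimal prime contained in the kernel of $P_1/(g)\rightarrow\co_K$, and put $S=S(A_1)$. The ring $P_1/(g)$ is Cohen--Macaulay and flat over $A$. So either $\delta$ is a unit, or $t,\delta$ is part of a system of parameters of $A_1$. In both cases, by \ref{big}, $t$ and $\delta$ are non-zero-divisors in $S$ and $S=S[1/t]\cap S[1/\delta]$. The map $A_1\rightarrow\co_K$ extends to $A_1^+\rightarrow\co_C$, and then to $S\rightarrow\co_C$.

Let $L$ be a field factor of $B\otimes_AK$, embedded in $C$. We must show that $c(L/K)\leq\ord\varpi$. The \'etale algebra $B[1/t]$ splits over $A_1^+[1/t]$, and $t\neq0$ in $C$. Hence $B\rightarrow\co_C$ lifts to an $A$-homomorphism $B\rightarrow A_1^+$, which makes $S$ a $B$-algebra. Let $\Sigma\rightarrow\Sigma^C$ be the map between the thickenings of $S$ and $\co_C$ in the direction $x_1$, constructed over $P_1$ with compatible choices of roots. Consider the composite
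\begin{equation}\label{p2a}
\cV_n\stackrel{\tau_n}{\longrightarrow}\Sigma_n[1/t]\longrightarrow\Sigma^C_n[1/t]=\Sigma^C_n[1/x_1].
\end{equation}

Since $\Sigma^C$ is an $\co_K$-algebra, we have $\varpi u=g=0$ in $\Sigma^C$, and hence $u=0$. So \eqref{p2a} factors through an $A$-homomorphism from $\cV_n/\fu\cV_n=B[1/t]$. This homomorphism lifts $B[1/t]\rightarrow L\subset C$. By \'etaleness, it is induced by the map $\tau$ of \ref{th4}.

By \ref{alg}, every element of $t^aB$ lifts to $M_n$ for all $n$. By \ref{taylor}, its image under $\tau$ therefore lies in $\varprojlim_n\Sigma_n^C=\Sigma^C$. The image of $t^aB$ spans an $\co_K$-lattice of $L$, and $\tau$ is $\co_K$-linear. So \ref{trait} gives
\[
c(L/K)\leq\ord\varpi=\sum_ir_i\ord_T(E_i).
\]
This completes the proof of \ref{main}.

\begin{cor}\label{pullback}
Let $X$ be a locally factorial, locally noetherian scheme satisfying {\rm (CI)}, and $V$ a finite \'etale covering of a dense open subscheme $U$. Let $\varphi\colon X'\rightarrow X$ be a morphism from a normal locally noetherian scheme such that $\varphi^{-1}(U)$ is dense in $X'$. Then
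\[
C_{X'}(\varphi^*V)\leq\varphi^*C_X(V).
\]
\end{cor}

The components of $C_X(V)$ are Cartier divisors disjoint from $U$, and their multiplicities are $\geq1$ by \ref{cond2}(a). We apply \ref{main}, locally on $X$, to the localizations of $X'$ at its codimension one points.

By (\cite{sga2} XI 3.14), the assumptions on $X$ hold for every excellent local complete intersection which is regular in codimension $\leq3$.

\begin{cor}\label{logcor}
Let $X$ be an excellent local complete intersection and $E_1,\dots,E_l$ effective Cartier divisors on $X$. Assume that for every point $x$ of codimension $\leq2$, the ring $\co_{X,x}$ is regular and the equations of the $E_i$ containing $x$ are part of a regular system of parameters. Let $V$ be a finite \'etale covering of $U=X-\bigcup_iE_i$, and let $r_i\geq0$ be a rational number bounding its logarithmic conductors at the generic points of $E_i$. Then for every morphism from a trait $T\rightarrow X$ mapping the generic point to $U$, the logarithmic conductor of the pull-back of $V$ satisfies
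\[
c_{\log,T}(V)\leq\sum_ir_i\ord_T(E_i).
\]
\end{cor}

We may assume that $T$ is complete, that $X$ is local and that $E_i$ is defined by $t_i$. Let $n$ be an integer invertible on $X$, and $X_n$ the finite flat $X$-scheme defined by the equations $s_i^n=t_i$. It is an excellent local complete intersection, regular in codimension $\leq2$. By \ref{cond2}(d), the conductor divisor of the pull-back of $V$ to $X_n$ is at most $\sum_i(nr_i+1)\,{\rm div}(s_i)$. Some finite tame extension $T'$ of $T$, of ramification index $e$ say, maps to $X_n$ over $X$. By \ref{cond2}(d) and \ref{main},
\[
e\cdot c_{\log,T}(V)\leq c_{T'}(V)\leq e\sum_i\Bigl(r_i+\frac1n\Bigr)\ord_T(E_i).
\]
We conclude by letting $n$ tend to infinity. This passage to logarithmic conductors is the one used in \cite{hu}, where it is attributed to a suggestion of Saito.

\begin{rema}\label{sharp}
The usual counterexamples to purity show that both parts of (CI) are needed. Let $X=\mA^n/\{\pm1\}$, with $n\geq2$, over a field of characteristic $\neq2$. Let $V=\mA^n-\{0\}$, so that $C_X(V)=0$. If $T$ is the localization at the vertex of the image of a line through $0$, then $c_T(V)=1$. For $n=2$, $X$ is a normal hypersurface. For $n=4$, it is Gorenstein and regular in codimension $\leq3$.
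\end{rema}

\section{Bounded ramification along a normal crossing divisor}\label{tors}

\subsection{}\label{s1}
We return to the notation of \ref{intro2}, and write $k$ for the base field and $G$ for the group of the torsor $V$. Let $(X\ast_kX)^{(R)}$ be the dilatation of the framed self-product, and $\delta^{(R)}$ its diagonal section (\cite{rc} 1.3). Let $Z$ be the normalization of $(X\ast_kX)^{(R)}$ in the quotient of $V\times_kV$ by the diagonal action of $G$. The diagonal of $V$ gives a lifting $\varepsilon\colon X\rightarrow Z$ of $\delta^{(R)}$. Following (\cite{rc} 7.3), the ramification of $V/U$ is bounded by $R+$ at $x$ when $Z\rightarrow(X\ast_kX)^{(R)}$ is \'etale at $\varepsilon(x)$. This is automatic for $x\in U$.

\begin{prop}\label{section}
Let $X$ be a normal excellent scheme and $Y\rightarrow X$ a smooth morphism with a section $\sigma$. Let $\pi\colon Z\rightarrow Y$ be a finite morphism, where $Z$ is normal and each component of $Z$ dominates a component of $Y$. Let $\varepsilon\colon X\rightarrow Z$ be a lifting of $\sigma$. If $\pi$ is \'etale at $\varepsilon(x)$ for all points $x$ of codimension $\leq1$, then it is \'etale at $\varepsilon(x)$ for all $x\in X$.
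\end{prop}

The question is local near $\sigma(x)$. We may assume that $X=\Spec(A)$ and $Y$ are affine, and that the completion of $\Gamma(Y,\co_Y)$ along $\sigma$ is $A[[w_1,\dots,w_d]]$. Let $X_0$ be the inverse image under $\varepsilon$ of the \'etale locus of $\pi$. Its complement has codimension $\geq2$, so $\Gamma(X_0,\co_X)=A$. Over $X_0$, the map $\varepsilon$ extends uniquely to a $Y$-morphism from each infinitesimal neighbourhood of $\sigma$ to $Z$. We obtain a homomorphism of $\Gamma(Y,\co_Y)$-algebras
\[
\Gamma(Z,\co_Z)\rightarrow\Gamma(X_0,\co_X)[[w]]=A[[w]]
\]
which lifts $\varepsilon^*$. It induces a retraction of the finite homomorphism $\widehat\co_{Y,\sigma(x)}\rightarrow\widehat\co_{Z,\varepsilon(x)}$. These two rings have the same dimension, and the second is a domain, by normality and excellence. So the retraction is an isomorphism, and $\pi$ is \'etale at $\varepsilon(x)$.

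\begin{teo}\label{snc}
Under the assumptions of \eqref{s1}, if the ramification of $V/U$ is bounded by $R+$ at the generic points of $D$, then it is bounded by $R+$ at every point of $X$.
\end{teo}

There is a faithfully flat log-smooth morphism $(X',D')\rightarrow(X,D)$ under which $R$ acquires integral coefficients (\cite{rc} 7.9). The generic points of $D'$ map to points of codimension $\leq1$. So the assumption is preserved by this pull-back, and the conclusion descends (\cite{rc} 7.7). We may therefore assume that $R$ has integral coefficients. Then $(X\ast_kX)^{(R)}$ is smooth over $X$ (\cite{rc} 4.6), and \ref{section} applies.

\begin{cor}\label{sheaf}
Let $\Lambda$ be a finite local $\mZ_\ell$-algebra, with $\ell\neq p$. Let $\cG$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$, and $R$ its conductor relatively to $X$ {\rm (\cite{rc} 8.10)}. Then the ramification of $\cG$ along $D$ is bounded by $R+$.
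\end{cor}

We may assume that $X$ is connected. Let $V$ be the Galois torsor defined by the image of the monodromy representation of $\cG$. By (\cite{rc} 8.2), the ramification of $\cG$ is bounded by $R+$ at a point if and only if that of $V/U$ is. The corollary then follows from \ref{snc}.

\begin{rema}
The conclusions of (\cite{rc} 7.22 and 8.11) thus hold on $X$ itself and without resolution of singularities. Moreover, the first of the two conditions defining cleanliness for an isoclinic sheaf (\cite{rc} 8.23) is always satisfied, so that only the non-degeneracy condition remains.
\end{rema}

\begin{thebibliography}{99}

\bibitem{as1} A. Abbes, T. Saito, {\em Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002), 879--920.

\bibitem{rc} A. Abbes, T. Saito, {\em Ramification and cleanliness}, Tohoku Math. J. 63 (2011), 775--853; arXiv:1007.3873.

\bibitem{afh} L. Avramov, H.-B. Foxby, B. Herzog, {\em Structure of local homomorphisms}, J. Algebra 164 (1994), 124--145.

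\bibitem{bhatt} B. Bhatt, {\em Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{bim} B. Bhatt, S. Iyengar, L. Ma, {\em Regular rings and perfect(oid) algebras}, Comm. Algebra 47 (2019), 2367--2383.

\bibitem{bms} B. Bhatt, M. Morrow, P. Scholze, {\em Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{cs} K. \v{C}esnavi\v{c}ius, P. Scholze, {\em Purity for flat cohomology}, Ann. of Math. 199 (2024), 51--180.

\bibitem{ek} H. Esnault, M. Kerz, {\em A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. 37 (2012), 531--562.

\bibitem{ff} L. Fargues, J.-M. Fontaine, {\em Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem{sga2} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

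\bibitem{ega} A. Grothendieck, J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES, 1961--1967.

\bibitem{hh} M. Hochster, C. Huneke, {\em Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992), 53--89.

\bibitem{hu} H. Hu, {\em Semi-continuity of conductors, and ramification bound of nearby cycles}, J. reine angew. Math. 804 (2023); arXiv:2102.06105.

\bibitem{ht} H. Hu, J.-B. Teyssier, {\em Semi-continuity for conductor divisors of \'etale sheaves}, arXiv:2502.11063.

\bibitem{kato} K. Kato, {\em Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. 83 (1989), 101--131.

\bibitem{saito} T. Saito, {\em A characterization of ramification groups of local fields with imperfect residue fields}, arXiv:2004.03770.

\bibitem{stacks} {\em The Stacks Project}, https://stacks.math.columbia.edu.

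\bibitem{xiao} L. Xiao, {\em On ramification filtrations and $p$-adic differential modules, I: the equal characteristic case}, Algebra Number Theory 4 (2010), 969--1027.

\bibitem{zelich} I. Zelich, {\em Affineness of the maximal \'etale locus}, arXiv:2603.17760.

\end{thebibliography}

\end{document}
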